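\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\Di}{\mathbb D}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal C}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\begin{document}

\title[Higher eigenvalues of surfaces penalized by curvature]{Isoperimetric inequalities for the higher eigenvalues of surfaces penalized by curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Round spheres maximize the first two eigenvalues of the Laplacian penalized by extrinsic curvature. We prove an inequality of this kind for infinitely many eigenvalues. On any closed surface of area $4\pi$ immersed in $\R^n$, the $(l^2+1)$-th eigenvalue of the Laplacian exceeds its spherical value $l(l+1)$ by at most $C(n)\,l$ times the squared $L^2$ norm of the trace-free second fundamental form. The order $l$ is optimal. For all large $l$, this gives Reilly-type inequalities with the best constant, attained only by round spheres. We also determine which eigenvalues of the corresponding Schr\"odinger operator are maximized by round spheres at strong coupling.
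\end{abstract}

\maketitle

\section{Introduction and statement of main results}

Schr\"odinger operators whose potential is quadratic in the curvature of a surface govern the stability of interfaces \cite{AFS,HL} and the motion of a quantum particle confined to a thin layer \cite{daC}. Their two lowest eigenvalues satisfy sharp isoperimetric inequalities, which say that a surface of given area has to bend in order to raise these eigenvalues above those of a round sphere. This paper is concerned with the rest of the spectrum.

Let $X:M\to\R^n$ be a smooth immersion of a closed connected surface, orientable or not. We write $v_X$ for the area element, $|X(M)|$ for the area, $h_X$ for the second fundamental form, $H_X=\frac12\operatorname{trace}h_X$ for the mean curvature vector and $h^0_X$ for the trace-free part of $h_X$. The quantity
$$\int_M|h^0_X|^2v_X=\int_M\left(|h_X|^2-2|H_X|^2\right)v_X$$
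is scale invariant and vanishes only for round spheres. Eigenvalues are repeated according to multiplicity and numbered from $1$, so that $\lambda_1(-\Delta_X)=0$. The spectrum of the unit sphere $\Sp^2$ consists of the clusters
$$\lambda_{l^2+1}(-\Delta_{\Sp^2})=\dots=\lambda_{(l+1)^2}(-\Delta_{\Sp^2})=l(l+1),\qquad l=0,1,2,\dots$$

Hersch \cite{H} showed that $\Sp^2$ maximizes $\lambda_2(-\Delta_X)$ among surfaces of genus zero and area $4\pi$. For any topology, Reilly \cite{R} obtained
\begin{equation}\label{reilly}
\lambda_2(-\Delta_X)\le\frac{2}{|X(M)|}\int_M|H_X|^2v_X .
\end{equation}
Following Harrell and Loss \cite{HL} and El Soufi and Ilias \cite{EI}, El Soufi \cite{E} studied the operators
$$L_{X,\alpha,\beta}=-\Delta_X-(\alpha|h_X|^2+\beta|H_X|^2)$$
and found a range of parameters in which round spheres maximize $\lambda_1$ and $\lambda_2$ at fixed area.

Higher eigenvalues behave differently. In genus zero the supremum of $\lambda_{k+1}(-\Delta_X)$ at area $4\pi$ is $2k$, and for $k\ge2$ it is approached only by degenerating surfaces \cite{KNPP}; see \cite{P} for the third eigenvalue of tori. Extrinsic upper bounds for all eigenvalues were given by El Soufi, Harrell and Ilias \cite{EHI} in terms of $\sup|H_X|^2$, and by Kokarev \cite{Ko} in terms of $\int_M|H_X|^2v_X$. These bounds do not identify extremal surfaces, and the best constant in Reilly's inequality for higher eigenvalues is posed as a problem in \cite{EHI}.

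Our main result shows that a curvature penalty makes the round sphere extremal at the bottom of every cluster.

\begin{theorem}\label{main}
For every $n\ge3$ there is a constant $C=C(n)$ such that, for any closed immersed surface $X:M\to\R^n$ with $|X(M)|=4\pi$ and any integer $l\ge1$,
\begin{equation}\label{mainineq}
\lambda_{l^2+1}(-\Delta_X)\le l(l+1)+C\,l\int_M|h^0_X|^2v_X .
\end{equation}
\end{theorem}

Thus, for $\alpha>Cl$, round spheres are the only maximizers of the functional $\lambda_{l^2+1}(-\Delta_X)-\alpha\int_M|h_X^0|^2v_X$ among surfaces of area $4\pi$ and arbitrary topology.

The point of the theorem is its uniformity in $l$. A deformation of $\Sp^2$ of size $t$ has $\int|h^0_X|^2v_X$ of order $t^2$. It can move the eigenvalues of the $l$-th cluster by an amount of order $l^2t$, and neighboring clusters may overlap once $t\gg1/l$. Nevertheless, by (\ref{mainineq}), the eigenvalue of index $l^2+1$ rises by at most $O(lt^2)$. The factor $l$ cannot be improved.

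\begin{example}
For $l\ge2$, write $l^2=\sum j_i^2$ with at most eight positive integers $j_i$ such that $\sum j_i\ge2l$. To do so, take four of them equal to $\lfloor l/2\rfloor$ and apply the four-square theorem to the remainder. Set $\nu=l^2+\sum j_i$. A disjoint union of round spheres of squared radii $j_i(j_i+1)/\nu$ has area $4\pi$, and its $(l^2+1)$-th eigenvalue is $\nu\ge l(l+1)+l$. Join these spheres in a chain in $\R^3$ by necks of fixed shape and size tending to zero. The eigenvalues converge (see \cite{CF,CE}), while $\int|h^0_X|^2v_X$ stays below an absolute constant, by scale invariance. Hence $Cl$ cannot be replaced by $o(l)$ in (\ref{mainineq}), even in genus zero.
\end{example}

Since the error in (\ref{mainineq}) grows more slowly than $l(l+1)$, we obtain analogues of (\ref{reilly}) with the best constant.

\begin{corollary}\label{cor}
There is $l_0=l_0(n)$ such that, for all $l\ge l_0$ and any closed immersed surface $X:M\to\R^n$,
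$$\lambda_{l^2+1}(-\Delta_X)\le\frac{l(l+1)}{2|X(M)|}\int_M|h_X|^2v_X .$$
If $M$ has genus zero, then moreover
$$\lambda_{l^2+1}(-\Delta_X)\le\frac{l(l+1)}{|X(M)|}\int_M|H_X|^2v_X .$$
In both cases equality holds if and only if $X(M)$ is a round sphere.
\end{corollary}

One can also place the penalty in the operator and consider
$$L_{X,\alpha,-2\alpha}=-\Delta_X-\alpha|h_X^0|^2 .$$
For $n=3$ and $\alpha=\frac12$ this is the Hamiltonian of \cite{daC}. The following complement to Theorem \ref{main} has a much simpler proof. It also shows that the indices $l^2+1$ are the only possible ones.

\begin{theorem}\label{oper}
Consider closed immersed surfaces $X:M\to\R^n$ of area $4\pi$.
\begin{enumerate}
\item[i)] If $k=l^2+1$ with $l\ge0$, there is $\alpha_l=\alpha_l(n)$ such that, for all $\alpha\ge\alpha_l$ and all $X$,
$$\lambda_k(L_{X,\alpha,-2\alpha})\le\lambda_k(L_{\Sp^2,\alpha,-2\alpha}),$$
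with equality only for round spheres.
\item[ii)] If $k-1$ is not a square, then for no $\alpha\in\R$ does $\Sp^2$ maximize $\lambda_k(L_{X,\alpha,-2\alpha})$.
\end{enumerate}
\end{theorem}

\begin{remark}
The constants $C$ and $l_0$ are not computed. Our method does not decide whether Corollary \ref{cor} holds for $2\le l<l_0$, nor does it give the optimal growth of $\alpha_l$.
\end{remark}

The proof of Theorem \ref{main} does not construct trial functions. It rests on an exact formula for the remainder in Weyl's law, valid for every metric on the two-sphere (Lemma \ref{exact}), which comes from the Pohozaev identity for M\"obius vector fields. The formula is close in spirit to the trace identities of Harrell and Stubbe \cite{HS}; an exact Weyl formula of a different kind, for plane domains, appears in \cite{B}. We estimate its terms with a multiplier of Morawetz type \cite{Mo}. This treats nearly umbilical surfaces, through the rigidity theorems of De Lellis and M\"uller \cite{DM} and Lamm and Sch\"atzle \cite{LS}. A localized version treats all other surfaces.

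\section{Proof of results}

We first work on the sphere. Let $g_0$ be the round metric and let $g=Vg_0$, where $V=e^{2u}$ is smooth and
\begin{equation}\label{hyp}
\|u\|_\infty^2+\|\nabla u\|_2^2\le\eps\le\Lambda .
\end{equation}
Until the end of the proof of Proposition \ref{sphere}, the constants $c,C>0$ depend only on $\Lambda$. The symbols $\nabla$, $\Delta$ and $\|\cdot\|_p$ refer to $g_0$. The area elements are $v_0$ and $v_g$, and $\|\cdot\|$ is the norm of $L^2(v_g)$ or the corresponding operator norm.

Let $L=-V^{-1}\Delta$, let $\lambda_i=\mu_i^2$ be its eigenvalues, with $\mu_i\ge0$, and let $(\varphi_i)$ be a real orthonormal basis of eigenfunctions. Since $g$ and $g_0$ are uniformly equivalent, the min-max principle gives $ck\le\lambda_{k+1}\le Ck$, and Nash's heat kernel bound gives
\begin{equation}\label{nash}
\sum_{\mu_i\le t}\varphi_i^2\le C(1+t)^2 .
\end{equation}
For an operator $T$, possibly vector valued, put $T_{ij}=\int(T\varphi_i)\varphi_j\,v_g$. Functions are regarded as multiplication operators. With a pair $(i,j)$ we associate
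$$D=\lambda_j-\lambda_i,\qquad S=\lambda_i+\lambda_j,\qquad s=\mu_j-\mu_i .$$
We have the classical sum rule $\sum_jD\,F_{ij}F'_{ij}=\int\nabla F\cdot\nabla F'\,\varphi_i^2\,v_0$ for smooth functions $F,F'$. When it is summed over $i\le k$, the terms with $j\le k$ cancel, so that
\begin{equation}\label{fsum}
\sum_{i\le k<j}D\,F_{ij}F'_{ij}=\int\nabla F\cdot\nabla F'\,\rho_k\,v_0,\qquad\text{where }\rho_k=\sum_{i\le k}\varphi_i^2 .
\end{equation}

Let $y:\Sp^2\to\R^3$ be the position vector. We view gradients as $\R^3$-valued functions and set
$$E=\nabla u,\qquad B=y-E,\qquad JF=2BF-2\nabla F .$$
By (\ref{hyp}) and (\ref{nash}), the norm of $J$ on the span of $\{\varphi_i:\mu_i\le t\}$ is at most $C(1+t)$. The components of $\nabla F$ are the derivatives of $F$ along the three conformal fields $\nabla y^a$, whose divergences for $g$ are $-2B^a$. Hence $J$ is skew-symmetric. The conformal invariance of the Dirichlet integral reads $\lambda_j(B_{ij}-\frac12J_{ij})+\lambda_i(B_{ij}+\frac12J_{ij})=0$, that is,
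\begin{equation}\label{rellich}
D\,J_{ij}=2S\,B_{ij}.
\end{equation}
A direct computation gives
\begin{gather}
[L,F]=V^{-1}\nabla F\cdot J+V^{-1}(2\nabla F\cdot E-\Delta F),\label{comm}\\
R:=J-[L,y]=(1-V^{-1})J-2V^{-1}E .\label{defR}
\end{gather}
Since $J_{ij}=Dy_{ij}+R_{ij}$, identity (\ref{rellich}) becomes
\begin{equation}\label{ladder}
(D^2-2S)\,y_{ij}=-2S\,E_{ij}-D\,R_{ij}.
\end{equation}

From now on $k\ge1$ is such that $\lambda_k<\lambda_{k+1}$, and $\cC$ is the set of pairs $(i,j)$ with $i\le k<j$.

\begin{lemma}\label{exact}
For a smooth function $\chi$, set $\kappa^\chi_{ij}=(\chi y)_{ij}\cdot B_{ij}$. Then
\begin{equation}\label{two}
\sum_{\cC}\frac{2\kappa^\chi_{ij}}{D}=\frac1{4\pi}\int\chi\,v_g,\qquad\sum_{\cC}\kappa^\chi_{ij}\frac SD=\int\chi\rho_k\,v_g .
\end{equation}
Consequently, for every real $z$,
\begin{equation}\label{weyl}
\int\chi\rho_k\,v_g-\frac z{4\pi}\int\chi\,v_g=\sum_{\cC}\kappa^\chi_{ij}\,\frac{S-2z}{D},
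\end{equation}
and $|S-2z|\le D$ on $\cC$ if $\lambda_k\le z\le\lambda_{k+1}$.
\end{lemma}

\begin{proof}
Let $\zeta\in\mathbb C$ be outside the spectrum, fix $x\in\Sp^2$, and let $G=G_\zeta(x,\cdot)$ be the kernel of $(L-\zeta)^{-1}$. Near $x$, the function $G+\frac1{2\pi}\log|y-x|$ is of class $C^1$. The field $\xi=\nabla(x\cdot y)$ is conformal, it equals $-(y-x)+O(|y-x|^2)$, and $\operatorname{div}(V\xi)=-2V\,x\cdot B$. Away from $x$,
$$\operatorname{div}\big(2(\xi\cdot\nabla G)\nabla G-(\nabla G\cdot\nabla G)\xi\big)=2(\xi\cdot\nabla G)\Delta G=-\zeta V\,\xi\cdot\nabla(G^2).$$
The flux of the field on the left out of a small disc centered at $x$ tends to $-\frac1{2\pi}$. Integrating over the complement of the disc, we get
$$\int G_\zeta(x,y)^2\,x\cdot B(y)\,v_g(y)=-\frac1{4\pi\zeta}.$$
Integration in $x$ against $\chi v_g$ gives
$$\sum_{i,j}\frac{\kappa^\chi_{ij}}{(\lambda_i-\zeta)(\lambda_j-\zeta)}=-\frac1{4\pi\zeta}\int\chi\,v_g .$$
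The series converges absolutely and locally uniformly, because the resolvent is Hilbert--Schmidt. Integrate it along a contour which encloses exactly $\lambda_1=0,\dots,\lambda_k$. This gives the first identity in (\ref{two}). If we first multiply by $\zeta$, we obtain
$$\sum_{i,j\le k}\kappa^\chi_{ij}=\sum_\cC\kappa^\chi_{ij}\frac{2\lambda_i}{D}.$$
On the other hand $y\cdot B=1$, so $\sum_j\kappa^\chi_{ij}=\int\chi\varphi_i^2v_g$. Summing over $i\le k$ and using $D+2\lambda_i=S$, we get the second identity.
\end{proof}

To estimate the right-hand side of (\ref{weyl}), put $m=\mu_{k+1}$, which is comparable to $\sqrt k$. For $r\ge1$, let $P_r$ be the projection onto the span of the $\varphi_i$ with $|\mu_i-m|\le r$, and let $\sigma_r(x)=P_r(x,x)$ be its density.

\begin{lemma}\label{cluster}
For all $r\ge1$ and all functions $f\ge0$,
\begin{gather}
\int f\sigma_r\,v_g\le C(m+r)\big(r\|f\|_1+\sqrt\eps\,\|f\|_2\big),\label{cl1}\\
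\|P_rEP_r\|_{HS}^2\le C(m+r)\,r\,\eps .\label{cl2}
\end{gather}
In particular, the rank of $P_r$ and $\|P_rBP_r\|^2_{HS}$ are at most $C(m+r)r$.
\end{lemma}

\begin{proof}
Let $b\ge2$ be a constant to be fixed below. If $r\ge m/b$, both estimates follow from (\ref{nash}). Assume $r<m/b$. We claim that every $F$ of norm one in the range of $P_r$ satisfies, at every point $x$,
\begin{equation}\label{point}
F(x)^2\le CmY,\qquad Y:=r+\int|E|F^2v_g .
\end{equation}
Write $-\Delta F=m^2VF+VF_1$, where $\|F_1\|\le3mr$. Let $a=b/m<1$ and $\psi=(|y-x|^2+a^2)^{1/2}$. Then $|\nabla\psi|^2\le1-a^2\psi^{-2}$, and so
$$\nabla^2\psi=\psi^{-1}\big((x\cdot y)g_0-d\psi\otimes d\psi\big)\ge(a^2\psi^{-3}-1)g_0 .$$
Moreover $|\Delta\psi|\le C\psi^{-1}$, $|\Delta^2\psi|\le C\psi^{-3}$ and $|\Delta\psi^{-3}|\le Ca^{-2}\psi^{-3}$. Multiply the equation by $ZF:=2\nabla\psi\cdot\nabla F+F\Delta\psi$, whose norm is at most $Cm$. We find
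$$\int\Big(2\nabla^2\psi(\nabla F,\nabla F)-\tfrac12F^2\Delta^2\psi\Big)v_0=-m^2\int F^2\,\nabla V\cdot\nabla\psi\,v_0+\int F_1\,ZF\,v_g ,$$
and therefore
$$a^2\int\psi^{-3}|\nabla F|^2v_0\le C\int\psi^{-3}F^2v_0+Cm^2Y .$$
Multiplying the equation by $a^2\psi^{-3}F$ instead, we find
$$a^2\int\psi^{-3}|\nabla F|^2v_0\ge(cb^2-C)\int\psi^{-3}F^2v_0-Cm^2r .$$
These constants do not depend on $b$. Fixing $b$ large, we get $\int\psi^{-3}F^2v_0\le Cm^2Y$. If $U$ is the disc of center $x$ and radius $1/m$, it follows that $m^2\int_UF^2v_0\le CmY$. The elliptic estimate
$$F(x)^2\le Cm^2\int_UF^2v_0+Cm^{-2}\int_U(\Delta F)^2v_0\le Cm^2\int_UF^2v_0+Cr^2$$
now proves (\ref{point}).

Split $E=E'+E''$, where $E''=E$ on the set $\{|E|>r\}$ and $E''=0$ elsewhere. Then $\|E''\|_1\le\eps/r$ and $\|E''\|_2^2\le\eps$. Applying (\ref{point}) to $F=P_r(x,\cdot)/\sqrt{\sigma_r(x)}$, we get a constant $C_1$ such that $\tau=(\sigma_r-C_1mr)_+$ satisfies
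$$\tau(x)^2\le\tau(x)\sigma_r(x)\le Cm\int|E''(y)|\,P_r(x,y)^2\,v_g(y).$$
Integration in $x$ yields
$$\|\tau\|^2\le Cm\int|E''|\sigma_r\,v_g\le Cm\sqrt\eps\,\|\tau\|+Cm^2\eps .$$
Hence $\|\tau\|\le Cm\sqrt\eps$, which proves (\ref{cl1}).

On the range of $P_r$ we have $L\ge m^2/4$, and (\ref{rellich}) gives
$$P_rBP_r=\frac12\int_0^\infty e^{-tL}P_r[L-m^2,J]P_re^{-tL}\,dt .$$
This operator has norm at most $Cr$. The same is then true of $A=P_rEP_r$, so the kernel of $A$ satisfies $|A(x,x)|\le Cr\sigma_r(x)$. Writing $\|A\|^2_{HS}=\operatorname{tr}(A\cdot E')+\operatorname{tr}(A\cdot E'')$, we obtain
$$\|A\|_{HS}^2\le\|A\|_{HS}\Big(\int|E'|^2\sigma_rv_g\Big)^{1/2}+Cr\int|E''|\sigma_rv_g .$$
By (\ref{cl1}) and $|E'|\le r$, the two integrals are at most $Cmr\eps$ and $Cm\eps$ respectively. This proves (\ref{cl2}).
\end{proof}

We divide $\cC$ into groups. Let $\cC_1$ consist of the pairs with $\mu_i\ge m-2$ and $\mu_j\le m+2$. All other pairs have $s>2$. Let $r_*$ be the largest power of $2$ not exceeding $\max(2,m/2)$. For $r=2,4,\dots,r_*$, let $\cC_r$ be the set of pairs in $\cC\setminus\cC_1$ with $r\le s<2r$, the upper bound being omitted when $r=r_*$. Note that $r_*$ is comparable to $m$, and that
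\begin{equation}\label{DS}
S\ge m^2,\quad D\ge sm,\quad D^2\ge s^2S\quad\text{on }\cC,\qquad D\le Cm\quad\text{on }\cC_1 .
\end{equation}

\begin{lemma}\label{bands}
Let $T=w\cdot J+e$, where $w$ and $e$ are smooth functions with values in $\R^3$ and $\R$, and let $\delta=\|w\|_\infty^2+\|\nabla w\|_2^2+\|e\|_2^2$. For $r=1,2,4,\dots,r_*$,
\begin{equation}\label{b1}
\sum_{\cC_r}|E_{ij}|^2\le Cmr\eps,\qquad\sum_{\cC_r}T_{ij}^2\le\frac{Cm^3\delta}{r},\qquad\sum_{\cC_r}|R_{ij}|^2\le\frac{Cm^3\eps}{r}.
\end{equation}
Moreover $\sum_{\cC_1}|B_{ij}|^2\le Cm$ and, for $r\ge2$,
\begin{equation}\label{b2}
\sum_{\cC_r}|y_{ij}|^2\le\frac{Cm\eps}{r^3},\qquad\sum_{\cC_r}|B_{ij}|^2\le Cmr\eps .
\end{equation}
\end{lemma}

\begin{proof}
By (\ref{nash}), every function $F$ satisfies
\begin{equation}\label{crude}
\sum_{i\le k}\sum_j|F_{ij}|^2=\int|F|^2\rho_kv_g\le Cm^2\|F\|_2^2 .
\end{equation}
This gives the first bound in (\ref{b1}) for $r=r_*$. For $r<r_*$ it follows from Lemma \ref{cluster}, as does the bound for $B$ on $\cC_1$.

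In the second bound we may assume $e=0$, by (\ref{crude}). Let $P$ be the projection onto the span of $\varphi_1,\dots,\varphi_k$. Then $\|JP\|\le Cm$. If $r=1$ or $m<4$, at most $Cm$ indices $i$ occur, and the bound follows. Otherwise $2\le r\le m/2$. Let $\Theta$ be the operator with $\Theta\varphi_i=\theta_i\varphi_i$, where $\theta_i$ is $(\mu_i-m)/r$ truncated to $[-1,1]$. On $\cC_r$ we have $\theta_j-\theta_i\ge1$. Therefore
\begin{equation}\label{leib}
\sum_{\cC_r}T_{ij}^2\le\|[\Theta,T]P\|_{HS}^2\le Cm^2\|[\Theta,w]\|_{HS}^2+C\|w\|_\infty^2\|[\Theta,J]P\|_{HS}^2 .
\end{equation}
If $\mu_i<t<\mu_j$ and $t\ge m/2$, then $s\le2D/m$. So for all $i<j$,
$$(\theta_j-\theta_i)^2\le\frac{2D}{mr^2}\int_{m-r}^{m+r}\mathbf 1_{\{\mu_i<t<\mu_j\}}\,dt .$$
Applying (\ref{fsum}) and (\ref{nash}) at each level $t$, we get $\|[\Theta,w]\|_{HS}^2\le Cm\|\nabla w\|_2^2/r$.

For the last term of (\ref{leib}), set $d=\max(r,|\mu_i-m|,|\mu_j-m|)$. We have $|\theta_j-\theta_i|\le4|s|/d$. This is clear if $d\le2r$; if $d>2r$ and $\theta_i\ne\theta_j$, then $|s|\ge d/2$. By (\ref{rellich}), $|sJ_{ij}|\le2(\mu_i+\mu_j)|B_{ij}|$. Hence
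$$|(\theta_j-\theta_i)J_{ij}|\le C(1+m/d)\,|B_{ij}| .$$
The pairs with $d>m$ contribute at most $Cm^2$ to $\|[\Theta,J]P\|_{HS}^2$, by (\ref{crude}). Those with $t\le d<2t$, where $r\le t\le m$, contribute at most $Cm^3/t$, by Lemma \ref{cluster}. Summing over $t=r,2r,4r,\dots$ gives $\|[\Theta,J]P\|_{HS}^2\le Cm^3/r$. The second bound in (\ref{b1}) follows. The third is a special case, by (\ref{defR}).

Finally, if $s\ge2$, then $D^2-2S\ge D^2/2$, and (\ref{ladder}) gives
$$|y_{ij}|\le\frac{4|E_{ij}|}{s^2}+\frac{2|R_{ij}|}{ms}.$$
Together with (\ref{b1}) and $B=y-E$, this proves (\ref{b2}).
\end{proof}

Theorem \ref{main} will be deduced from the following intrinsic statement.

\begin{proposition}\label{sphere}
Let $g=e^{2u}g_0$ satisfy (\ref{hyp}).
\begin{enumerate}
\item[(i)] For every smooth function $\chi$ and every $z>0$,
$$\Big|\sum_{\lambda_i<z}\int\chi\varphi_i^2v_g-\frac z{4\pi}\int\chi\,v_g\Big|\le C\|\chi\|_{C^2}(1+\sqrt z).$$
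\item[(ii)] If moreover $g$ has area $4\pi$ and $\int\min(|\Delta u|,|\Delta u|^2)\,v_0\le\eps$, then
$$\lambda_{l^2+1}\le l(l+1)+Cl\eps\qquad\text{for all }l\ge1 .$$
\end{enumerate}
\end{proposition}

\begin{proof}
(i) We may assume that $\|\chi\|_{C^2}\le1$ and $\lambda_k<z<\lambda_{k+1}$. Then $m\le C(1+\sqrt z)$. We have $\sum_{\cC_r}|(\chi y)_{ij}|^2\le Cm/r^3$. For $r=1$ this follows from the bound on the rank of $P_2$. For $r\ge2$ it follows from $D(\chi y)_{ij}=[L,\chi y]_{ij}$, together with (\ref{comm}), (\ref{DS}) and (\ref{b1}). Since $\sum_{\cC_r}|B_{ij}|^2\le Cmr$, we get $\sum_{\cC_r}|\kappa^\chi_{ij}|\le Cm/r$. Now sum over $r$ and use (\ref{weyl}).

\smallskip
(ii) \emph{Step 1: reduction to $\cC_1$.} Let $k$ be any index with $\lambda_k<\lambda_{k+1}$, and put $\kappa_{ij}=y_{ij}\cdot B_{ij}$. By (\ref{b2}),
\begin{equation}\label{tail}
\sum_{\cC\setminus\cC_1}|\kappa_{ij}|\le Cm\eps .
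\end{equation}
Let $\omega=\frac{\sqrt k}{D}+\frac D{4\sqrt k}$, so that $1\le\omega\le Cm/D$ on $\cC_1$. Formula (\ref{weyl}) with $\chi=1$ and $z=\lambda_{k+1}$ gives
$$\lambda_{k+1}-k\le\sum_\cC|\kappa_{ij}|\le\sum_{\cC_1}\omega\kappa_{ij}+2\sum_{\cC_1}\omega\kappa_{ij}^-+Cm\eps,$$
where $\kappa^-=\max(-\kappa,0)$. We claim that, on $\cC_1$,
$$\omega\kappa_{ij}^-\le C\big(|E_{ij}|^2+m^{-2}|R_{ij}|^2\big).$$
If $D^2\ge S$, then $\omega\le C$ and $\kappa_{ij}=|y_{ij}|^2-y_{ij}\cdot E_{ij}\ge-\frac14|E_{ij}|^2$. If $D^2<S$, then (\ref{ladder}) gives $|y_{ij}|\le2|E_{ij}|+|R_{ij}|/m$, while (\ref{rellich}) gives
$$\frac{\kappa_{ij}}D=\frac{y_{ij}\cdot(Dy_{ij}+R_{ij})}{2S}\ge-\frac{|y_{ij}||R_{ij}|}{2m^2}.$$
The claim follows in both cases. By (\ref{b1}), $\sum_{\cC_1}\omega\kappa^-_{ij}\le Cm\eps$. Also $\sum_{\cC_1}\kappa_{ij}/D\le\frac12+C\eps$, by (\ref{two}), (\ref{DS}) and (\ref{tail}). Thus
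\begin{equation}\label{step1}
\lambda_{k+1}\le k+\frac{\sqrt k}2+\frac1{4\sqrt k}\sum_{\cC_1}D\kappa_{ij}+Cm\eps .
\end{equation}

\emph{Step 2: the sum rule.} Let $f_1$ be $\tanh(\Delta u)$ minus its mean value for $v_0$, and let $f_2=\Delta u-f_1$. Both $\tanh^2t$ and $|t-\tanh t|$ are at most $\min(|t|,t^2)$. Hence $|f_1|\le2$ and $\|f_1\|_2^2+\|f_2\|_1\le C\eps$. Write $u=u_1+u_2$ with $\Delta u_1=f_1$ and $\Delta u_2=f_2$, and set $E^1=\nabla u_1$, $E^2=\nabla u_2$. Elliptic estimates and the integrability of the gradient of the Green function give
$$\|E^1\|_{W^{1,2}}^2+\|E^2\|_1+\|E^2\|_2^2\le C\eps .$$
Let $\kappa^*_{ij}=y_{ij}\cdot(y-E^1)_{ij}$, so that $\kappa_{ij}=\kappa^*_{ij}-y_{ij}\cdot E^2_{ij}$.

The set $\cC_1$ is a product of two sets of indices, and $[L,y]=V^{-1}(2y-2\nabla)$ has norm at most $Cm$ on the range of $P_2$. Therefore $|\sum_{\cC_1}Dy_{ij}\varphi_i\varphi_j|\le Cm\sigma_2$ pointwise, and (\ref{cl1}) gives
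$$\Big|\sum_{\cC_1}D\,y_{ij}\cdot E^2_{ij}\Big|\le Cm\int|E^2|\sigma_2\,v_g\le Cm^2\eps .$$
Next, $\kappa^*_{ij}\ge-\frac14|E^1_{ij}|^2$, and $\sum_a\nabla y^a\cdot\nabla(y-E^1)^a=2-f_1$. By (\ref{fsum}) and (\ref{nash}),
$$\sum_{\cC_1}D\kappa^*_{ij}\le\sum_{\cC}D\kappa^*_{ij}+\frac14\sum_\cC D|E^1_{ij}|^2\le\int(2-f_1)\rho_kv_0+Cm^2\eps .$$
The last integral equals $2k+\Xi$, where
$$\Xi=\int\chi\rho_k\,v_g,\qquad\chi=\frac{2-2V-f_1}{V}.$$
So (\ref{step1}) becomes
\begin{equation}\label{step2}
\lambda_{k+1}\le k+\sqrt k+\frac{\Xi}{4\sqrt k}+Cm\eps .
\end{equation}

\emph{Step 3: the term $\Xi$.} We have $|\chi|\le C$ and $\|\chi\|_2^2\le C\eps$. Since $g$ has area $4\pi$, we also have $\int\chi v_g=0$. By (\ref{cl1}) with $f=\chi^2$, by (\ref{crude}) and by (\ref{b2}),
$$\sum_{\cC_1}|(\chi y)_{ij}|^2\le Cm\eps,\qquad\sum_{\cC}|(\chi y)_{ij}|^2\le Cm^2\eps,\qquad\sum_{\cC\setminus\cC_1}|B_{ij}|^2\le Cm^2\eps .$$
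Hence (\ref{weyl}) gives, for any $z\in[\lambda_k,\lambda_{k+1}]$,
\begin{equation}\label{xi}
|\Xi|\le C\sqrt{m\eps}\,\Big(\sum_{\cC_1}\frac{(S-2z)^2}{D^2}|B_{ij}|^2\Big)^{1/2}+Cm^2\eps .
\end{equation}
The sum is at most $Cm$. It follows that
$$\lambda_{k+1}\le k+\sqrt k+C\big(\sqrt k\,\eps+\sqrt\eps\big).$$
The right-hand side increases with $k$, so this inequality holds for every $k$, whether or not $\lambda_k<\lambda_{k+1}$. It proves (ii) when $l\sqrt\eps\ge c_0$, for any fixed $c_0>0$.

It remains to treat $k=l^2$ and $l\sqrt\eps<c_0$, with $c_0$ small. By the min-max principle, each eigenvalue $\lambda_i\le Cl^2$ differs from the $i$-th eigenvalue of $\Sp^2$ by at most $Cl^2\sqrt\eps\le Cc_0l$. In particular $\lambda_k\le k-l/2$ and $\lambda_{k+1}\ge k+l/2$. We can thus take $z=k$ in (\ref{xi}), and $D\ge l$.

A pair in $\cC_1$ corresponds to spherical eigenvalues $p(p+1)$ and $q(q+1)$ with $p<l\le q$. If $(p,q)=(l-1,l)$, their sum is $2k$, and so $|S-2k|/D\le Cl\sqrt\eps$. Otherwise $q-p\ge2$, and the spherical value of $D^2-2S$ is
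$$\big((q-p)^2-1\big)\big((p+q+1)^2-1\big)\ge3l^2 .$$
For $c_0$ small, we deduce that $D^2-2S\ge l^2$. Then (\ref{ladder}) gives $|B_{ij}|\le C(|E_{ij}|+|R_{ij}|/m)$. By Lemma \ref{bands}, the sum in (\ref{xi}) is therefore at most $Cm^3\eps$. Hence $|\Xi|\le Cm^2\eps$, and (\ref{step2}) completes the proof.
\end{proof}

We turn to an arbitrary closed surface $X:M\to\R^n$. Constants now depend only on $n$, and $B(p,t)$ denotes an intrinsic ball. The Gauss curvature satisfies $|K_X|\le\frac12|h_X|^2$. For a finite set $Z\subset M$, let $Z_t$ be its $t$-neighborhood. Integrating the Jacobi equation along the geodesics which minimize the distance to $Z$, we get the classical bound
\begin{equation}\label{area}
|Z_t|\le\pi t^2\,\#Z+\frac{t^2}2\int_{Z_t}|K_X|v_X .
\end{equation}
Let $\eta\in(0,1)$ be a small constant, and define
$$r(p)=\sup\Big\{t>0\,;\ \int_{B(p,t)}|h_X|^2v_X\le\eta\Big\}.$$
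This function is positive and $1$-Lipschitz. It is finite because of the Willmore--Chen inequality $\int_M|H_X|^2v_X\ge4\pi$.

\begin{lemma}\label{chart}
If $\eta=\eta(n)$ is small enough, then for every $p\in M$ there is a conformal embedding $\Phi_p$ of the unit disc $\Di$ into $B(p,r(p)/10)$, with $\Phi_p(0)=p$, in which the metric is $r(p)^2e^{2v}|dz|^2$ with $\|v\|_\infty+\|\nabla v\|_2\le C$.
\end{lemma}

\begin{proof}
Rescale so that $r(p)=1$, and let $B_t$ be the closed ball of center $p$ and radius $t$. In the Michael--Simon inequality \cite{MS}, $\|f\|_{L^2}\le C\int(|\nabla f|+|H_X||f|)v_X$, the curvature term can be absorbed when $f$ is supported in $B_1$ and $\eta$ is small. Thus $|B_t|^{1/2}\le C\frac d{dt}|B_t|$ for almost every $t<1$, and $|B_1|\ge c_1>0$.

By the Fiala--Hartman theory (\cite{Ha}, \cite[Chapter 4]{SST}), for almost every $t$ the ball $B_t$ is a compact surface with piecewise smooth boundary, and
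$$\frac d{dt}|B_t|\le\int_0^t\Big(2\pi\chi(B_s)-\int_{B_s}K_Xv_X\Big)ds ,$$
where $\chi(\cdot)$ is the Euler characteristic. For $s<1$ we have $\chi(B_s)\le1$, with equality only for a disc. Let $t_0=c_1/4\pi$ and $\eta<c_1/2$. If none of these balls with $t_0<s<1$ were a disc, we would have $|B_1|\le2\pi t_0+\eta<c_1$. So one of them is a disc. Parametrize its interior conformally by $\Di$, with $0$ sent to $p$, and write the metric as $e^{2v}|dz|^2$.

For $\eta$ small, H\'elein's theorem \cite[Chapter 5]{He} provides an orthonormal tangent frame $(e_1,e_2)$ on $\Di$ with Dirichlet energy at most $C\eta$. Up to sign, $\Delta v$ is the Jacobian expression $\partial_1e_1\cdot\partial_2e_2-\partial_2e_1\cdot\partial_1e_2$. By Wente's estimate \cite[Chapter 3]{He}, $v=v'+v''$, where $\|v'\|_\infty+\|\nabla v'\|_2\le1$ and $v''$ is harmonic.

Write $v''=\log|df/dz|$ with $f$ holomorphic. Every path from $0$ to $\partial\Di$ has length at least $t_0/e$ for the flat metric $|df|^2$. So the local inverse of $f$ at $f(0)$ extends to a disc of this radius, and the Schwarz lemma gives $v''(0)\ge-C$. By (\ref{area}), $\int_\Di e^{2v''}\le C$, whence $v''\le C$ on $\frac34\Di$. Harnack's inequality now bounds $v''$ and $\nabla v''$ on $\frac12\Di$. It suffices to restrict the chart to a small disc of fixed radius and to rescale.
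\end{proof}

\begin{proposition}\label{far}
For any closed immersed surface $X:M\to\R^n$ and any $k\ge1$,
$$\big(\lambda_{k+1}(-\Delta_X)\,|X(M)|\big)^{1/2}\le(4\pi k)^{1/2}+C\Big(\int_M|h_X|^2v_X\Big)^{1/2}.$$
\end{proposition}

\begin{proof}
Let $\mathcal E=\int_M|h_X|^2v_X$. There is $c\le\frac1{10}$ such that $\Phi_p(\frac18\Di)\supset B(p,c\,r(p))$ for all $p$. By Vitali's lemma we can choose finitely many points $p_a$, with $r_a=r(p_a)$, such that the balls $B(p_a,cr_a)$ cover $M$ and the balls $B(p_a,cr_a/5)$ are disjoint. Each of the latter has area comparable to $r_a^2$.

The sets $\Phi_{p_a}(\Di)$ have bounded overlap. Indeed, if $q\in\Phi_{p_a}(\Di)$, then $r_a$ is comparable to $r(q)$ and $B(p_a,cr_a/5)\subset B(q,r(q))$, a ball of area at most $Cr(q)^2$ by (\ref{area}). Transplant to each chart a fixed nonnegative function which is equal to $1$ on $\frac18\Di$ and supported in $\frac14\Di$, and divide by the sum. This gives a partition of unity $(\chi_a)$. The transition maps are bounded and holomorphic or antiholomorphic. By the Cauchy estimates, $\chi_a$ is bounded in $C^2$ in its own chart.

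We claim that, if $(\varphi_i)$ now denotes an orthonormal eigenbasis of $-\Delta_X$, then
\begin{equation}\label{local}
\sum_{\lambda_i<z}\int_M\chi_a\varphi_i^2v_X\ge\frac z{4\pi}\int_M\chi_av_X-Cr_a\sqrt z\qquad\text{for all }z>0 .
\end{equation}
Rescale so that $r_a=1$. For $z\le1$ the right-hand side is negative if $C$ is large, so we assume $z>1$. Identify $\Di$ with a hemisphere and cut off the conformal factor outside $\frac12\Di$. We obtain a metric on $\Sp^2$ which satisfies (\ref{hyp}) with $\eps=\Lambda=C$ and coincides with that of $M$ on $\frac12\Di$.

We compare the two spectra by the usual Tauberian argument \cite{Ho}. Let $\nu$ be the even measure on $\R$ obtained by placing the mass $\int\chi_a\varphi_i^2v_X$ at each of the points $\pm\sqrt{\lambda_i}$, and let $\nu'$ be the analogous measure for the metric on $\Sp^2$. By finite propagation speed, their Fourier transforms agree on a fixed interval around $0$. Choose an even Schwartz function $\psi\ge0$ of integral one, positive on $[-1,1]$, whose Fourier transform is supported in this interval. Then $\psi*\nu=\psi*\nu'$. By Proposition \ref{sphere}(i), $\nu'([t-1,t+1])\le C(1+|t|)$. The same bound follows for $\psi*\nu$, and then for $\nu$. Consequently, convolution with $\psi$ changes the mass of $(-\sqrt z,\sqrt z)$ by at most $C\sqrt z$, for either measure. Thus (\ref{local}) follows from Proposition \ref{sphere}(i).

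Next we estimate $\sum r_a$. For $t>0$, let $Z$ be a maximal $2t$-separated subset of $\{r<t\}$. The balls of radius $t$ centered on $Z$ are disjoint, so $\#Z\le\mathcal E/\eta$. By (\ref{area}), the set $\{r<t\}\subset Z_{2t}$ has area at most $Ct^2\mathcal E$. Hence
$$\sum_ar_a\le C\int_M\frac{v_X}{r}\le C\int_0^\infty\min\big(|X(M)|,\,\mathcal E t^{-2}\big)\,dt\le C\big(|X(M)|\,\mathcal E\big)^{1/2}.$$
Summing (\ref{local}) over $a$ with $z=\lambda_{k+1}(-\Delta_X)$, we get
$$4\pi k\ge z|X(M)|-C\big(z|X(M)|\,\mathcal E\big)^{1/2},$$
which implies the proposition.
\end{proof}

In the remaining proofs we assume $|X(M)|=4\pi$ and set $\eps_X=\int_M|h_X^0|^2v_X$. The Gauss equation and the Gauss--Bonnet formula give
\begin{equation}\label{gb}
\int_M|H_X|^2v_X=2\pi\chi(M)+\frac{\eps_X}2,\qquad8\pi+\eps_X\le\int_M|h_X|^2v_X\le8\pi+2\eps_X .
\end{equation}
If $\eps_X$ is small, $X$ is therefore an embedding, by the Li--Yau inequality \cite{LY}. We use the theorem of Lamm and Sch\"atzle \cite{LS}, proved for $n=3$ in \cite{DM}. It states that there is $\eps_0=\eps_0(n)>0$ such that, if $\eps_X\le\eps_0$, then after a rigid motion $X(M)$ has a conformal parametrization $f:\Sp^2\to\R^n$ whose induced metric $Vg_0=e^{2u}g_0$ satisfies
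\begin{equation}\label{rigid}
\|f-y\|_{W^{2,2}}+\|u\|_\infty\le C\sqrt{\eps_X}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose first that $\eps_X\ge\eps_0$. Proposition \ref{far} and (\ref{gb}) give
$$\lambda_{l^2+1}(-\Delta_X)\le\big(l+C\sqrt{\eps_X}\big)^2\le l^2+Cl\eps_X .$$

Suppose now that $\eps_X<\eps_0$. Since $V=\frac12|\nabla f|^2$ is bounded and $|\nabla y|^2=2$, we have $|\nabla V|\le C(|\nabla^2(f-y)|+|\nabla(f-y)|)$. So $\|\nabla u\|_2^2\le C\eps_X$ by (\ref{rigid}). The function $\theta=VH_X+y=\frac12\Delta(f-y)$ also satisfies $\|\theta\|_2^2\le C\eps_X$. From $\Delta u=1-K_XV$ and $K_X=|H_X|^2-\frac12|h^0_X|^2$ we get
$$\Delta u=\big(1-V^{-1}+2V^{-1}y\cdot\theta\big)+\big(\tfrac12V|h_X^0|^2-V^{-1}|\theta|^2\big)=:F_1+F_2,$$
with $\|F_1\|_2^2+\|F_2\|_1\le C\eps_X$. Since $\min(|\Delta u|,|\Delta u|^2)\le4F_1^2+2|F_2|$, Proposition \ref{sphere}(ii) applies with $\eps=C\eps_X$ and $\Lambda=C\eps_0$. It gives (\ref{mainineq}).
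\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Both inequalities are scale invariant, so we may assume that the area is $4\pi$. By (\ref{gb}), both right-hand sides are at least $l(l+1)(1+\eps_X/8\pi)$. If $l+1>8\pi C$ and $\eps_X>0$, this is strictly larger than the right-hand side of (\ref{mainineq}). If $\eps_X=0$, the surface is a round sphere and equality holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{oper}]
i) For $l=0$ it suffices to test with a constant function. Let $l\ge1$ and $\eps_X>0$. We must show that the form
$$Q_\alpha(F)=\int_M\Big(|dF|^2-\big(l(l+1)+\alpha|h^0_X|^2\big)F^2\Big)v_X$$
is negative definite on a space of dimension $l^2+1$. Note that $Q_\alpha$ decreases with $\alpha$.

For $\eps_X\le\eps_0$, identify $M$ with $\Sp^2$ as in (\ref{rigid}). The squares of an orthonormal basis of spherical harmonics of degree $l$ add up to $\frac{2l+1}{4\pi}$. So the trace of $Q_a$ on these harmonics is $-\frac{2l+1}{4\pi}a\eps_X$, and one of them, $Y$, satisfies $Q_a(Y)\le-a\eps_X/4\pi$. Let $F$ be a sum of harmonics of degree less than $l$. For $a>0$ and small $\eps_X$, (\ref{rigid}) gives
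$$Q_a(F)\le-\|F\|_2^2,\qquad|Q_a(Y,F)|\le C_l\big(\sqrt{\eps_X}+a\eps_X\big)\|F\|_2 .$$
Take $a=100\,C_l^2$. If also $a\sqrt{\eps_X}\le1$, then $Q_a$ is negative definite on the span of $Y$ and of these functions $F$, which has dimension $l^2+1$. This settles the case where $\alpha\ge a$ and $\eps_X\le\eps_l$, for some $\eps_l>0$.

For $\eps_X>\eps_l$ we use Kokarev's inequality \cite{Ko}, together with the Li--Yau bound for the conformal area \cite{LY}. They show that every metric $\tilde g$ conformal to the induced metric $g_X$ satisfies
$$\lambda_{l^2+1}(\tilde g)\,\mathrm{Area}(\tilde g)\le Cl^2\int_M|H_X|^2v_X\le Cl^2(1+\eps_X).$$
The metric $\tilde g=(l(l+1)+\alpha|h_X^0|^2)g_X$ has area at least $\alpha\eps_X$. Hence $\lambda_{l^2+1}(\tilde g)<1$ as soon as $\alpha>Cl^2(1+1/\eps_l)$. By conformal invariance of the Dirichlet integral, this is the required property of $Q_\alpha$.

ii) Let $l^2+2\le k\le(l+1)^2$. Fix $p\in\Sp^2$, and let $w$ be the projection of the Dirac mass at $p$ onto the harmonics of degrees $1,\dots,2l$. For a harmonic $Y$ of degree $l$ we have $\int wY^2v_0=Y(p)^2-\frac1{4\pi}\|Y\|_2^2$. Let $X_t$ be the surface $(1+tw)y$, rescaled to area $4\pi$. Its metric is $(1+2tw)g_0+O(t^2)$, and $|h^0_{X_t}|^2=O(t^2)$. The first variations of the eigenvalues of $L_{X_t,\alpha,-2\alpha}$ issued from $l(l+1)$ are thus the eigenvalues of the form
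$$Y\longmapsto2l(l+1)\Big(\frac1{4\pi}\|Y\|_2^2-Y(p)^2\Big).$$
This form is positive definite on the hyperplane $\{Y(p)=0\}$. Therefore $\lambda_k(L_{X_t,\alpha,-2\alpha})>l(l+1)$ for small $t>0$.
\end{proof}

\end{document}
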